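\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,parskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\df}[1]{\textbf{\emph{#1}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\setlist[enumerate]{label=(\roman*)}

\title{Complex-balanced realizations of almost all\\ large mass-action systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial dynamical system that has a complex-balanced realization has very simple dynamics. However, deficiency zero, the structural condition that guarantees complex balance, fails as soon as a random network has many more reactions than species. We prove that large random mass-action systems nevertheless have complex-balanced realizations. For bimolecular networks on $n$ species, with each reaction present with probability $p$ and with independent rate constants from a fixed compact range, we find the sharp threshold $p=\frac{4\log n}{5n^2}$. Above it, with high probability, there is a single positive steady state, it is globally stable, and this survives all errors in the rate constants up to a relative size that does not depend on $n$. It follows that, at every density, the probability of being weakly reversible without having a complex-balanced realization tends to zero. For any fixed molecularity, we show that complex balance \emph{on average} is enough, provided the network is sufficiently well connected.
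\end{abstract}

\section{Introduction}

Many models in chemistry, biology and population dynamics are polynomial dynamical systems of the form
\begin{equation}\label{eq:mas}
\frac{dx}{dt}=\sum_{y\to z}\kk_{yz}\,x^{y}\,(z-y),\qquad x\in\rr^n_>,
\end{equation}
where the sum runs over the reactions of a network and the $\kk_{yz}$ are positive rate constants. Already when all reactions are bimolecular, such a system can have several steady states or sustained oscillations. Since the work of May on random linear systems~\cite{May}, a basic question about interaction networks has been whether a large and complicated one should be expected to be stable.

For \eqref{eq:mas}, the main source of global stability is \emph{complex balance}~\cite{HJ}. It holds for all rate constants if the network is weakly reversible and has deficiency zero~\cite{Feinberg,Horn}. If the deficiency is $\delta>0$, it holds only on a set of codimension $\delta$~\cite{CDSS}. Anderson and Nguyen~\cite{AN} showed that a random reversible bimolecular network on $n$ species has deficiency zero when it has $o(n)$ reactions, and positive deficiency when the number of reactions is of larger order than $n$. There are about $n^4/4$ possible reactions, so complex balance itself says nothing about most systems.

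Different networks can generate the same differential equations~\cite{CP}, and it is enough that one of these \emph{realizations} be complex-balanced. Craciun, Jin and Yu~\cite{CJY22} gave an algorithm that finds a weakly reversible deficiency zero realization whenever there is one. General complex-balanced realizations are treated in~\cite{SH,CJY20,MDR}. The rate constants for which one exists form the \emph{disguised toric locus}. This set can have positive measure when $\delta>0$~\cite{BCS}, and it has been computed for a number of small networks~\cite{BCS,BCHJR}. As far as we know, it has remained open whether the method applies only to special networks or also to typical ones.

In this paper we show that it applies to typical networks, and in the bimolecular case we find the density at which it starts to apply. Let each reaction be present with probability $p$, draw the rate constants independently, and put
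\[
p^*=\frac{4\log n}{5n^2}.
\]
For the reversible model of~\cite{AN} with continuously distributed rate constants, the following holds with high probability.
\begin{center}
\begin{tabular}{lll}
\hline
$p\ll n^{-3}$ & deficiency zero & \cite{AN}\\
$n^{-3}\ll p\le(1-\eps)p^*$ & no complex-balanced realization & Theorem~\ref{thm:main}\\
$(1+\eps)p^*\le p\le1$ & a complex-balanced realization exists & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{center}
Complex balance therefore disappears and then returns, although the deficiency in the last regime is about $n^2/2$. The threshold is the same when the reactions are not assumed reversible. In that model a complex-balanced realization appears well before the network itself becomes weakly reversible (Corollary~\ref{cor:wr}). Theorem~\ref{thm:mean} covers every molecularity, and rate constants that are not identically distributed, without a sharp constant.

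The proofs work with fluxes, as in~\cite{CJY20,BCHJR}. By duality, a flux can be rerouted into a balanced one if every function on the complexes that nearly respects certain additive relations is nearly linear. This is a linearity test in the sense of~\cite{BLR,DDGKS}, and we must show that it remains valid on a sparse random set of relations. For this we use the symmetrization method for sampling in $\ell_1$~\cite{Talagrand,CohenPeng}. Near $p^*$ that method needs more independent relations than are available, and we combine it with a smoothing step. The outcome, a global linear problem whose threshold is set by a local obstruction, resembles the theorem of Linial and Meshulam on random complexes~\cite{LM}.

Section~\ref{sec:bg} recalls realizations and complex balance and defines the random models. Sections~\ref{sec:prep} and~\ref{sec:mean} treat arbitrary molecularity. Sections~\ref{sec:near} and~\ref{sec:threshold} prove the sharp threshold, and Section~\ref{sec:cons} draws the consequences.

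\section{Background}\label{sec:bg}

We write $\rr_>^n$ for the positive orthant and $x^y=x_1^{y_1}\cdots x_n^{y_n}$. Logarithms are natural. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. The letters $c$ and $C$ denote positive constants that are independent of $n$ and may change from line to line.

\subsection{Realizations and complex-balanced systems}

A \df{weighted E-graph} is a finite directed graph whose vertices are points of $\rr^n$, with a weight $\kk_{yz}>0$ on each edge $y\to z$. We set $\kk_{yz}=0$ for non-edges and ignore isolated vertices. Its dynamical system is \eqref{eq:mas}, and its \df{associated linear space} $S$ is spanned by the edge vectors $z-y$. A \df{source} is a vertex with an outgoing edge. The graph is \df{weakly reversible} if each edge lies on a directed cycle.

\begin{defn}
A \df{realization} of a polynomial dynamical system is a weighted E-graph that generates it. A realization is \df{complex-balanced} if there is $x^*\in\rr^n_>$ such that $\sum_y\kk_{yv}(x^*)^y=\sum_z\kk_{vz}(x^*)^v$ at every vertex $v$.
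\end{defn}

\begin{thm}[\cite{HJ}]\label{thm:HJ}
A complex-balanced realization is weakly reversible, and every positive steady state satisfies the balance equations above. Each set $(x_0+S)\cap\rr^n_>$ with $x_0\in\rr^n_>$ contains exactly one steady state $x^*$, and $\sum_ix_i(\log x_i-\log x_i^*-1)$ is a strict Lyapunov function on that set.
\end{thm}

It was recently shown that every positive solution of a weakly reversible system is bounded and stays away from the boundary of $\rr^n_>$~\cite{OpenAI}; see also~\cite{Craciun}. With Theorem~\ref{thm:HJ} and LaSalle's principle, this gives convergence of each positive solution to its steady state. We use this only for the last assertion of Corollary~\ref{cor:dyn}.

\begin{thm}[\cite{CJY20}]\label{thm:CJY}
If the system of a weighted E-graph has a complex-balanced (respectively, weakly reversible) realization, then it has one whose vertices are all sources of the given graph.
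\end{thm}

\subsection{Fluxes}

Fix $q\ge2$. Our vertex set $V$ consists of the complexes of molecularity at most $q$, that is, the $y\in\zz^n_\ge$ with $\sum_iy_i\le q$. Let $N=|V|$, and let $\ee_v$ be the unit vectors of $\rr^V$.

\begin{defn}
A \df{flux} is an array $J=(J_{yz})_{y,z\in V}$ of non-negative numbers. Its \df{net direction vectors} and its \df{excess} are
\[
w_y(J)=\sum_zJ_{yz}(z-y),\qquad \partial J=\sum_{y,z}J_{yz}(\ee_z-\ee_y).
\]
It is \df{stationary} if $\sum_yw_y(J)=0$, and \df{balanced} if $\partial J=0$. Two fluxes are \df{equivalent} if they have the same net direction vectors. We say that $J'$ is \df{within $\eta$} of $J$ if $|J'_{yz}-J_{yz}|\le\eta J_{yz}$ for all $y\ne z$.
\end{defn}

The loop entries $J_{yy}$ affect none of these notions, so we may choose them freely. A flux is stationary exactly when its excess is orthogonal to all linear functions on $V$.

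The state $x$ is a steady state of \eqref{eq:mas} if and only if the flux $J_{yz}=\kk_{yz}x^y$ is stationary. If this flux is equivalent to a balanced flux $J'$, then the weights $J'_{yz}/x^y$ form a complex-balanced realization. All our realizations are obtained in this way.

One way to produce an equivalent flux is \df{splitting}. If $y'+z'=y+z$, subtract $t$ from $J_{yz}$ and add $t$ to each of $J_{yy'}$ and $J_{yz'}$. This changes the excess by $t(\ee_{y'}+\ee_{z'}-\ee_y-\ee_z)$. The same move relates the first two graphs in \cite[Figure~1]{CJY22}.

\begin{ex}
The network $0\to X_1+X_2$, $X_1\to0$, $X_2\to0$ is not weakly reversible. Splitting its first edge gives the complex-balanced realization $X_1\rightleftharpoons0\rightleftharpoons X_2$.
\end{ex}

\emph{Homogeneous coordinates.} Append to each $y\in V$ the coordinate $q-\sum_iy_i$. This injective affine map preserves all the notions above. The flux at a state $(x,x_{n+1})$ is a positive multiple of the original flux at $x/x_{n+1}$. In all proofs we use these coordinates and let $n$ count the extra species as well, which changes no asymptotic statement. Thus every complex has exactly $q$ molecules, $N=\binom{n+q-1}{q}$, constants are linear functions on $V$, and edge vectors lie in $H=\one^\perp$.

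\subsection{Random networks}

\begin{defn}
Let $q=2$, and fix a probability law $\mu$ with compact support in $(0,\infty)$. In the \df{directed model}, each ordered pair of distinct vertices is an edge with probability $p=p(n)$, independently. In the \df{reversible model}, each unordered pair is joined in both directions with probability $p$, independently. In both models the directed edges receive independent weights with law $\mu$.
\end{defn}

\begin{defn}
Let $q\geq2$, $0<p\le1$ and $K\ge1$. A random flux $\phi$ is \df{$(p,K)$-regular} if the pairs $(\phi_{yz},\phi_{zy})$ for different $\{y,z\}$ are independent, the mean flux $\EE\phi$ is balanced, and for $y\ne z$,
\[
\EE\phi_{yz}\ge p/K,\qquad \EE\phi_{yz}^j\le p\,j!\,K^j\quad(j\ge1).
\]
\end{defn}

In both models $\kk$ is $(p,K)$-regular, with $K$ depending only on $\mu$. Throughout we put
\[
d=pN,
\]
which is essentially the mean out-degree. For $q=2$, the value $p^*$ corresponds to $d\sim\frac25\log n$.

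Besides Chernoff's bounds we need two standard tools. The first is Bernstein's inequality \cite[Theorem~2.10]{BLM}. If the $X_i$ are independent and $\sum_i\EE|X_i|^j\le j!\,B^jm$ for all $j\ge2$, then
\begin{equation}\label{eq:bern}
\PP\Big(\Big|\sum_i(X_i-\EE X_i)\Big|>\theta m\Big)\le2e^{-c\theta^2m}\qquad(0<\theta\le1),
\end{equation}
where $c$ depends only on $B$. For sums over ordered pairs of vertices, we fix an order on $V$ and apply \eqref{eq:bern} separately to $y<z$ and $y>z$. The second tool is the following.

\begin{lem}\label{lem:sym}
Let $g_i$ be finitely many independent integrable random vectors in $\rr^V$, let $Q$ be a fixed $N\times N$ matrix, and let
\[
Z=\sup_{\|\psi\|_1\le1}\Big|\sum_i\big(|\ip{g_i}{Q\psi}|-\EE|\ip{g_i}{Q\psi}|\big)\Big|.
\]
Then $\EE e^{\lambda Z/4}\le2N\max_v\prod_i\EE\cosh(\lambda\ip{g_i}{Q\ee_v})$ for every $\lambda>0$.
\end{lem}
\begin{proof}
Let $\sigma_i$ be independent random signs. The symmetrization and contraction inequalities \cite[Lemma~6.3, Theorem~4.12]{LT} give
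\[
\EE F(Z/4)\le\EE F\Big(\sup_{\|\psi\|_1\le1}\Big|\sum_i\sigma_i\ip{g_i}{Q\psi}\Big|\Big)
\]
for convex increasing $F$. The supremum is attained at some $\pm\ee_v$. Take $F(t)=e^{\lambda t}$ and bound the maximum by the sum.
\end{proof}

\section{Main results}

We first find a steady state at which the flux is close to the given random one. We then reroute this flux until it is balanced. When $d$ exceeds a large multiple of $\log N$, every vertex is nearly balanced from the start, and splitting suffices (Theorem~\ref{thm:mean}). Near the threshold many vertices are far from balanced, and some are not sources at all, so a finer construction is needed (Theorem~\ref{thm:main}).

\subsection{Steady states and nearly linear functions}\label{sec:prep}

\begin{lem}\label{lem:ss}
There are $d_0,\zeta_0,C>0$, depending only on $q$ and $K$, with the following property. Let $\phi$ be $(p,K)$-regular with $d\ge d_0$. Then w.h.p., for every $\zeta\le\zeta_0$ and every $\phi'$ within $\zeta$ of $\phi$, the net direction vectors of $\phi'$ span $H$, and the flux $\phi'_{yz}e^{\xi\cdot y}$ is stationary for some $\xi$ with $\|\xi\|_\infty\le C(d^{-1/2}+\zeta)$.
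\end{lem}
\begin{proof}
Put $D=pN^2/n$, $A(J)=\sum J_{yz}(z-y)y^\top$ and $\bar A=A(\EE\phi)$. Since $\EE\phi$ is balanced, $\bar A\one=0$ and
\[
-\xi^\top\bar A\xi=\tfrac12\sum_{y,z}\EE\phi_{yz}\,(\xi\cdot(z-y))^2\ge\frac{pN^2}{K}\operatorname{Var}(\xi\cdot y),
\]
where $y$ is uniform in $V$. By symmetry, the covariance matrix of $y$ is a multiple of the projection onto $H$. Its trace is at least $q-q^2/n\ge1$ for large $n$. Hence for $\xi\in H$ we have $\|\xi\|_2\le K\|\bar A\xi\|_2/D$, and so $\|\xi\|_1/n\le K\|\bar A\xi\|_\infty/D$.

A given species lies in $\Theta(N/n)$ complexes, and two given species lie together in $O(N/n^2)$. Thus $\bar A_{ii}\le-cD$, and $|\bar A_{ij}|\le CD/n$ for $i\ne j$. It follows that $cD|\xi_i|\le\|\bar A\xi\|_\infty+CD\|\xi\|_1/n$. Therefore $\bar A$ is a bijection of $H$, and its inverse has norm at most $C/D$ with respect to $\|\cdot\|_\infty$.

For a species $i$ and $s\in\{\pm1\}^n$, the sum $(A(\phi)s)_i$ involves $O(N^2/n)$ pairs, with bounded coefficients. Apply \eqref{eq:bern} with $m=D$ and $\theta=Md^{-1/2}$, where $M$ is a large constant and $d_0\ge M^2$. Since $\theta^2D\ge M^2n/2$, we can take a union bound over all $(i,s)$. The same inequality gives $\sum\phi_{yz}|z_i-y_i|\le CD$ for all $i$. Put $\omega=d^{-1/2}+\zeta$. Then w.h.p., for all $\phi'$ as in the statement,
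\[
\|A(\phi')-\bar A\|_{\infty\to\infty}\le C\omega D .
\]
If $\omega$ is small, $A(\phi')=\sum_yw_y(\phi')y^\top$ therefore maps $H$ onto $H$. This proves the first claim.

The map $F(\xi)=\sum\phi'_{yz}e^{\xi\cdot y}(z-y)$ takes values in $H$, and $F(0)=A(\phi')\one/q$. By Taylor's theorem, $\|F(\xi)-\bar A\xi\|_\infty\le CD(\omega+\|\xi\|_\infty^2)$ for $\|\xi\|_\infty\le1$. So for small $\omega$, the map $\xi\mapsto\xi-\bar A^{-1}F(\xi)$ sends a closed ball in $H$ of radius $O(\omega)$ about $0$ into itself. Brouwer's theorem gives a zero of $F$ in this ball.
\end{proof}

For $U\subseteq V$ and $\psi\in\rr^U$, define the distance to the linear functions by
\[
[\psi]_U=\min_{h\in\rr^n}\sum_{v\in U}|\psi(v)-h\cdot v|,\qquad[\psi]=[\psi]_V.
\]
We also regard $\psi\in\rr^V$ as a symmetric function of $q$ species. For independent uniform species $a_1,\dots,a_q,b_1,\dots,b_q$, let
\[
\Delta(\psi)=\EE\big|\psi(a)+\psi(b)-\psi(b_1,a_2,\dots,a_q)-\psi(a_1,b_2,\dots,b_q)\big|.
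\]

\begin{lem}\label{lem:test}
Let $(y,z)$ be uniform in $V^2$, and let $(y',z')$ be uniform among the pairs in $V^2$ with sum $y+z$. Then, with constants depending only on $q$,
\[
[\psi]\le CN\Delta(\psi),\qquad \Delta(\psi)\le C\,\EE|\psi(y')+\psi(z')-\psi(y)-\psi(z)|.
\]
\end{lem}
\begin{proof}
Put $h_i=\EE\psi(i,b_2,\dots,b_q)$. Averaging over $b_2,\dots,b_q$ and using Jensen's inequality gives
\[
\EE|\psi(a)-\psi(b_1,a_2,\dots,a_q)-h_{a_1}+h_{b_1}|\le\Delta(\psi).
\]
Replace the $a_j$ by the $b_j$ one at a time, and then average over $b$. This yields a constant $h_0$ with $\EE|\psi(a)-\sum_jh_{a_j}-h_0|\le q\Delta(\psi)$. The list $a$ represents each complex with probability $\Theta(1/N)$, so the first inequality follows.

Each quadruple $(y,z,y',z')$ with $y+z=y'+z'$ has probability $O(N^{-2})$ in the experiment defining $\Delta$. It has probability at least $N^{-2}/\binom{2q}{q}$ in the experiment of the lemma. This gives the second inequality.
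\end{proof}

\begin{lem}\label{lem:dual}
Let $r\in\rr^U$ be orthogonal to the linear functions. Let $g_i\in\rr^U$ and $u_i\ge0$ satisfy $\sum_iu_i|\ip{g_i}{\psi}|\ge\|r\|_\infty[\psi]_U$ for all $\psi\in\rr^U$. Then $r+\sum_it_ig_i=0$ for some numbers $t_i$ with $|t_i|\le u_i$.
\end{lem}
\begin{proof}
The sum in the hypothesis is the support function of the compact convex set $\{\sum t_ig_i:|t_i|\le u_i\}$. Since $|\ip r\psi|\le\|r\|_\infty[\psi]_U$, no hyperplane strictly separates $-r$ from this set.
\end{proof}

\subsection{Systems that are complex-balanced on average}\label{sec:mean}

\begin{thm}\label{thm:mean}
For all $q\ge2$ and $K\ge1$ there are $C_0,\zeta>0$ with the following property. Let $\phi$ be $(p,K)$-regular with $pN\ge C_0\log N$. Let $\bar x$ be any positive vector, and put $\kk_{yz}=\phi_{yz}/\bar x^{y}$. Then w.h.p.\ every system whose weights are within $\zeta$ of $\kk$ has a complex-balanced realization.
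\end{thm}
\begin{proof}
For each pair $y\le z$ in the order on $V$, choose $(y',z')$ uniformly among the pairs with sum $y+z$, independently of everything else. Let $g_{yz}=\ee_{y'}+\ee_{z'}-\ee_y-\ee_z$, and define the capacities
\[
u_{yz}=\frac{p}{4K}\,\frac{\phi_{yz}}{\EE\phi_{yz}}\le\frac{\phi_{yz}}4\quad(y<z),\qquad u_{yy}=\frac p{8K}.
\]
In expectation, a sum over $y\le z$ weighted by $u_{yz}$ is $p/(8K)$ times the corresponding sum over $V^2$. If $(y,z)$ is uniform in $V^2$, then so is $(y',z')$. Consequently
\[
\EE\sum_{y\le z}u_{yz}g_{yz}=0,\qquad\sum_{y\le z}\PP(g_{yz}(v)\ne0)\le4N\quad(v\in V).
\]
Moreover, Lemma~\ref{lem:test} gives a constant $\alpha\in(0,1)$ with $\EE\sum u_{yz}|\ip{g_{yz}}\psi|\ge3\alpha d\,[\psi]$ for all $\psi$.

Apply Lemma~\ref{lem:sym} to the vectors $u_{yz}g_{yz}$, with $Q=I$. For $\lambda\le1/(4K)$, the moment bounds give
\[
\EE\cosh(\lambda u_{yz}g_{yz}(v))\le1+C\lambda^2p\,\PP(g_{yz}(v)\ne0).
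\]
Hence $\PP(Z>\alpha d)\le2N\exp(C\lambda^2d-\lambda\alpha d/4)$. This tends to $0$ if $\lambda$ is a small constant and $C_0$ is large. The $g_{yz}$ are orthogonal to linear functions, so we may normalize any $\psi$ to have $\|\psi\|_1=[\psi]$. Thus w.h.p.
\begin{equation}\label{eq:dense}
\sum_{y\le z}u_{yz}|\ip{g_{yz}}\psi|\ge2\alpha d\,[\psi]\qquad\text{for all }\psi .
\end{equation}
By \eqref{eq:bern} with $m=d$ and a union bound over the vertices, w.h.p.\ we also have $\|\partial\phi+\sum u_{yz}g_{yz}\|_\infty\le\alpha d$, and the total of $\phi$ into and out of each vertex is at most $Cd$.

Now let $\kk'$ be within $\zeta$ of $\kk$. Lemma~\ref{lem:ss}, applied to $\phi'_{yz}=\kk'_{yz}\bar x^y$, gives a steady state $(\bar x_ie^{\xi_i})_i$ whose flux $J$ is within $C(\zeta+d^{-1/2})$ of $\phi$. For small $\zeta$ and large $n$ we get $J_{yz}\ge2u_{yz}$ for $y<z$, and we set $J_{yy}=2u_{yy}$. We also get $\|r\|_\infty\le2\alpha d$ for
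\[
r=\partial J+\sum_{y\le z}u_{yz}g_{yz}.
\]
Since $J$ is stationary, $r$ is orthogonal to the linear functions. By \eqref{eq:dense} and Lemma~\ref{lem:dual}, we have $r+\sum t_{yz}g_{yz}=0$ with $|t_{yz}|\le u_{yz}$. Split the amount $u_{yz}+t_{yz}\in[0,J_{yz}]$ of each edge $y\to z$ with $y\le z$. The result is a balanced flux equivalent to $J$.
\end{proof}

\begin{ex}
Take any complex-balanced system on the complete graph on $V$ whose steady state fluxes agree up to a constant factor. Keep each reaction independently with probability $p\ge C_0\log N/N$. Multiply each remaining rate constant by an independent factor, uniform on $[1,1000]$ say. Almost surely the new weighted graph is not complex-balanced, unless it has deficiency zero. By Theorem~\ref{thm:mean}, w.h.p.\ it is still dynamically equivalent to a complex-balanced one.
\end{ex}

\subsection{Bimolecular networks near the threshold}\label{sec:near}

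In this subsection we consider either of the two models, with
\begin{equation}\label{eq:range}
(\tfrac25+\eps)\log n\le d\le C_1\log n
\end{equation}
for fixed $\eps,C_1>0$. After rescaling time, the weights lie in $[1,K]$. We also give each vertex a loop with probability $p$ and with a weight of law $\mu$. Loops count as edges, and fluxes close to $\kk$ are taken to agree with $\kk$ on them.

Write $ab$ for the complex made of the species $a$ and $b$, and call it \df{mixed} if $a\ne b$. For a vertex $y$, put
\[
T_y=\sum_z\kk_{yz},\qquad W_y(a)=\sum_z\kk_{yz}z_a,\qquad S_y=\{a:W_y(a)>0\},
\]
and let $T=\EE T_y\in[d,Kd]$. Thus $S_y$ is the set of species that occur in targets of $y$.

Call $y$ \df{poor} if its out-degree is at most $\gamma d$, and \df{rich} otherwise. We choose the constant $\gamma<\min\{1/5,1/(2K)\}$ so small that a binomial variable with parameters $N-O(1)$ and $p$ is at most $\gamma d$ with probability at most $n^{-2/5-\eps/2}$. This is possible by Chernoff's bound. After discarding boundedly many pairs of vertices, the out-degrees of prescribed vertices are independent of each other and of prescribed edges. So for fixed $i$ and $j$,
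\begin{equation}\label{eq:poor}
\PP(i\text{ given edges are present and }j\text{ given vertices are poor})\le p^i\,n^{-(2/5+\eps/2)j},
\end{equation}
where the edges lie on distinct unordered pairs.

Let $\eta\in(0,\frac14)$ be a constant, to be chosen last. Call $y$ \df{typical} if $|T_y-T|\le\eta T$. Typical vertices are rich. A vertex is \df{good} if it is mixed and typical, and \df{bad} otherwise. The constants $c$ and $C$, and those in $O(\cdot)$ and $\Theta(\cdot)$, will not depend on $\eta$.

\begin{lem}\label{lem:local}
There is a constant $L=L(\eta)\ge1$ such that w.h.p.\ the following hold.
\begin{enumerate}
\item Every out-degree is at most $Cd$, and no species occurs in more than three targets of one vertex. In particular, $|S_y|=\Theta(d)$ for rich $y$.
\item For every $y$, at most $L$ complexes $ab$ with $a,b\in S_y$ are atypical.
\item For all $a\ne b$, we have $\sum_{y\text{ typical}}W_y(a)W_y(b)=(2+o(1))T^2$, and only $O(d)$ atypical vertices $y$ have $a,b\in S_y$. In particular, $\Theta(d^2)$ rich vertices have $a,b\in S_y$.
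\end{enumerate}
\end{lem}
\begin{proof}
(i) The degree bound follows from Chernoff's bound. Each species lies in $n$ complexes, so the second claim fails with probability at most $Nn(np)^4\to0$.

For the other two parts we use the following observation. Suppose that the edges and weights on some pairs of vertices have been revealed. Consider a fixed number $j$ of vertices, each with $O(n)$ revealed pairs and $O(1)$ revealed outgoing edges. Discard the pairs among these $j$ vertices. Their unrevealed outgoing weights are then independent, with means $(1+o(1))T$. By Chernoff's bound, all $j$ vertices are atypical with conditional probability at most $n^{-\beta j}$, where $\beta=\beta(\eta)>0$. Hence, for $L$ large, a set of $O(d^2)$ such vertices contains $L$ atypical ones with probability $o(1/N)$.

(ii) Reveal the pairs containing $y$. Apply the observation to the $O(d^2)$ complexes $ab\ne y$ with $a,b\in S_y$, and take a union bound over $y$.

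(iii) Let $U$ be the set of the at most $2n$ complexes that contain $a$ or $b$. By Chernoff's bound, w.h.p.\ every such set spans $O(d)$ edges. So only $O(d)$ vertices $y\in U$ have $a,b\in S_y$.

For $y\notin U$, the variables $W_y(a)W_y(b)$ are independent in both models. Their means are $(2T/n)^2+O(p)$, where the error comes from the target $ab$. Truncating them at $36K^2$ changes each mean by $O((np)^4)$, and has no effect when (i) holds. The truncated variables have total mean $(2+o(1))T^2=\Theta(d^2)$. Since $d^2\gg\log n$, Chernoff's bound shows that w.h.p.\ their sum is $(2+o(1))T^2$ for all $a\ne b$ at once.

Non-zero terms lie in $[1,36K^2]$, so there are $\Theta(d^2)$ of them. They are determined by the pairs that meet $U$. By the observation, at most $L$ of them come from atypical vertices.
\end{proof}

The next lemma is the only place where the constant $\frac25$ is needed.

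\begin{lem}\label{lem:poor}
W.h.p.\ every flux within $\frac12$ of $\kk$ can be changed to an equivalent one, altering only the flux out of poor vertices, so that the following hold. Each poor vertex sends $O(d)$ in total, and sends nothing to poor vertices. Each rich vertex receives $O(1)$ from all poor vertices together.
\end{lem}
\begin{proof}
Treat each edge $y\to z=a'b'$ with $y$ poor by the first rule that applies.
\begin{enumerate}[label=(\alph*)]
\item If $z$ is rich, keep the edge.
\item If $y+z=y'+z'$ with $y'$ and $z'$ rich, split all of its flux.
\item If $a'a'$ and $b'b'$ are rich, send half of its flux to each of them.
\end{enumerate}
Each rule preserves the net direction vector. We use \eqref{eq:poor} to count the edges that cause difficulty, according to the number of species in $y+z$.

The expected number of edges with a poor source and at most two species is $O(n^2pn^{-2/5})\to0$. With three species, $y+z$ has exactly two decompositions into complexes, and they have no complex in common. If (a) and (b) fail, three of these complexes are poor. The expected number of such edges is $O(n^3pn^{-6/5})\to0$. With four species, write $y=ab$. If all rules fail, then $y$ and $z$ are poor, and so is one member of each of
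\[
\{aa',bb'\},\qquad\{ab',ba'\},\qquad\{a'a',b'b'\}.
\]
The expected number of such edges is $O(n^4pn^{-2-5\eps/2})\to0$. So w.h.p.\ some rule always applies, and (c) is used only with four species.

It remains to bound the flux received by a vertex $v$. Regard the poor complexes as the edges of a graph $P$ on the species. By \eqref{eq:poor} and Markov's inequality for the $j$th factorial moment, a given species lies in more than $n^{3/5}$ poor complexes with probability $O(n^{-j\eps/2})$, for every fixed $j$. Let $R_v$ be the set of pairs $(y,z)$ with $y$ poor that satisfy one of the following:
\begin{itemize}
\item $z=v$;
\item $z$ is poor, and $v$ consists of a molecule of $y$ and a molecule of $z$;
\item $v=a'a'$, and $y+z$ has four species, which include $a'$ and form a connected set in $P$.
\end{itemize}
Every edge whose flux is sent to $v$ by the rules belongs to $R_v$. When all degrees of $P$ are at most $n^{3/5}$, the three cases contribute $O(n^{8/5})$, $O(n^{6/5})$ and $O(n^{9/5})$ pairs. Hence $\EE|R_v|^{11}=O(n^{99/5})$.

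Adding edges to the network can only shrink $R_v$. So the probability that $R_v$ contains edges on $11$ distinct unordered pairs is at most $p^{11}\EE|R_v|^{11}=o(1/N)$. A union bound over $v$ finishes the proof.
\end{proof}

A \df{square} is a tuple $\tau=(y;a,b,a',b')$ with $y$ rich and $a,b,a',b'\in S_y$. Its \df{corners} are $ab$, $a'b'$, $ab'$ and $a'b$, and we put
\[
g_\tau=\ee_{ab}+\ee_{a'b'}-\ee_{ab'}-\ee_{a'b}.
\]

\begin{lem}\label{lem:expand}
W.h.p., $\sum_\tau|\ip{g_\tau}\psi|\ge c\,d^4\,[\psi]$ for all $\psi\in\rr^V$.
\end{lem}
\begin{proof}
\emph{Independent species.} Both models can be coupled to contain a random directed graph with loops in which the edges are independent and have probability $p/2$. Generate this graph by first drawing the out-degrees $d_y$. Then take as targets of $y$ the first $d_y$ distinct terms of a sequence of independent uniform vertices.

Let $k=\lfloor d/8\rfloor$ and $Y=\{y:d_y\ge2k\}$. The vertices of $Y$ are rich, and w.h.p.\ $|Y|\ge N/2$. Condition on such a set $Y$. For $y\in Y$ and $i\le2k$, let $s_{yi}$ be a randomly chosen molecule of the $i$th term of the sequence of $y$. The $s_{yi}$ are independent uniform species, and $s_{yi}\in S_y$.

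A vertex $y\in Y$ and an ordered choice of four distinct indices determine a square. Let $\Phi_1(\psi)$ be the sum of $|\ip{g_\tau}\psi|$ over all such choices with indices in $\{1,\dots,k\}$. Define $\Phi_2$ in the same way with indices in $\{k+1,\dots,2k\}$. W.h.p.\ each of the two halves has the following properties.
\begin{enumerate}[label=(\alph*)]
\item No species occurs more than three times for the same $y$.
\item For each $v\in V$, there are $\Theta(k^2)$ triples $(y,i,j)$ with $i\ne j$ and $s_{yi}s_{yj}=v$.
\end{enumerate}
Indeed, (a) fails with probability at most $Nn(k/n)^4$. For (b), each $y$ independently provides such a triple with probability $\Theta(k^2/n^2)$, and by (a) it provides $O(1)$ of them. Chernoff's bound applies to all $v$ at once because $k^2\gg\log n$.

By (a), each square is counted $O(1)$ times, so it suffices to prove $\Phi_1(\psi)+\Phi_2(\psi)\ge ck^4[\psi]$. By (b), we have $\Phi_2(\psi)\le Ck^4\|\psi\|_1$.

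\emph{Smoothing with the first half.} Let $(Q\psi)(v)$ be the average of $\psi(ab')+\psi(a'b)-\psi(a'b')$ over the $\Theta(k^4)$ choices in the first half that have $ab=v$. Then
\begin{equation}\label{eq:smooth}
\|\psi-Q\psi\|_1\le Ck^{-4}\Phi_1(\psi).
\end{equation}
By (b), each $u\in V$ is a corner for $O(k^4)$ choices, so $\|Q\ee_u\|_1\le C$. By (a), once $y$ and the first two indices are fixed, only $O(k)$ choices of the other two make $u$ equal to $ab'$, $a'b$ or $a'b'$. Hence
\[
\|Q\ee_u\|_\infty\le C/k,\qquad\|Q\ee_u\|_2^2\le C/k.
\]

\emph{Sampling with the second half.} Condition on the first half, so that $Q$ is fixed. A permutation $\pi$ of the remaining indices cuts them into $\lfloor k/4\rfloor$ disjoint quadruples. Let $\Phi^\pi$ be the part of $\Phi_2$ that uses these quadruples. It is a sum of at most $Nk$ independent terms. As in Hoeffding's treatment of $U$-statistics~\cite{Hoeffding}, $\Phi_2$ equals the average of $\Phi^\pi$ over $\pi$, multiplied by $k(k-1)(k-2)(k-3)/\lfloor k/4\rfloor$.

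Each term satisfies $|\ip{g_\tau}{Q\ee_u}|\le C/k$ and $\EE\ip{g_\tau}{Q\ee_u}^2\le C/(Nk)$. Lemma~\ref{lem:sym}, applied to $\Phi^\pi$ with $\lambda=\sqrt k$, gives
\[
\EE e^{\sqrt k\,Z/4}\le2Ne^{Ck}.
\]
Since $\log N=O(k)$, Jensen's inequality gives $\EE Z\le C\sqrt k$. Average over $\pi$ and use Markov's inequality. Then w.h.p.
\[
\sup_{\|\psi\|_1\le1}|\Phi_2(Q\psi)-\EE\Phi_2(Q\psi)|=o(k^4).
\]
By Lemma~\ref{lem:test}, we also have $\EE\Phi_2(Q\psi)\ge cNk^4\Delta(Q\psi)\ge ck^4[Q\psi]$.

\emph{Conclusion.} After subtracting a linear function and scaling, we may assume $\|\psi\|_1=[\psi]=1$. Then
\begin{align*}
1\le\|\psi-Q\psi\|_1+[Q\psi]&\le\|\psi-Q\psi\|_1+Ck^{-4}\Phi_2(Q\psi)+o(1)\\
&\le C\|\psi-Q\psi\|_1+Ck^{-4}\Phi_2(\psi)+o(1).
\end{align*}
Together with \eqref{eq:smooth}, this proves the claim.
\end{proof}

\begin{lem}\label{lem:balance}
If $\eta$ is small enough, then w.h.p.\ every stationary flux $J$ within $\eta$ of $\kk$ is equivalent to a balanced flux.
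\end{lem}
\begin{proof}
Assume the conclusions of Lemmas~\ref{lem:local}--\ref{lem:expand}. By Lemma~\ref{lem:local}(i) and (ii):
\begin{itemize}
\item[$(*)$] For rich $y$ and $a,b\in S_y$, there are $\Theta(d^2)$ pairs $(a',b')\in S_y^2$. Only $O(Ld)$ of them make one of $a'b'$, $ab'$, $a'b$ bad.
\end{itemize}
We modify $J$ in four steps, each of which preserves the net direction vectors.

\emph{Step 1: poor sources.} Apply Lemma~\ref{lem:poor}.

\emph{Step 2: rich sources.} For rich $y$, define $\tilde T_y$ and $\tilde W_y$ like $T_y$ and $W_y$, with $J$ in place of $\kk$. Discard the flux out of $y$. Instead, for each ordered pair $(a,b)\in S_y^2$, send from $y$ to $ab$ the amount
\[
f_y(a,b)=\frac{\tilde W_y(a)\tilde W_y(b)}{4\tilde T_y}=\Theta(1/d).
\]
Since $\sum_a\tilde W_y(a)=2\tilde T_y$, the total outflow is still $\tilde T_y$, and the net direction vector is still $\tilde W_y-\tilde T_y\,y$.

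For a square $\tau=(y;a,b,a',b')$, \df{switching} by $t$ means adding $t$ to $f_y(a,b)$ and $f_y(a',b')$, and subtracting $t$ from $f_y(a,b')$ and $f_y(a',b)$. This preserves the outflow and the net direction vector of $y$, and changes the excess by $tg_\tau$.

\emph{Step 3: bad vertices.} For bad $v$, let $\rho_v$ be its outflow minus its inflow from poor vertices. By Lemma~\ref{lem:poor} we have $0\le\rho_v\le Cd$, whether $v$ is poor or rich. Let $m_v$ be the number of triples $(y,a,b)$ with $y$ rich, $a,b\in S_y$ and $ab=v$. Lemma~\ref{lem:local}(iii) gives $m_v\ge cd^2$. For $v=aa$, apply it with any $b\ne a$.

For each such triple we change $f_y(a,b)$ to $\rho_v/m_v=O(1/d)$. To do so, switch by equal amounts in all squares $(y;a,b,a',b')$ whose other three corners are good. By $(*)$, each amount is $O(d^{-3})$. Afterwards every bad vertex has excess zero. Again by $(*)$, an entry $f_y(a,b)$ with $ab$ good takes part in $O(Ld)$ of these switches. It changes by $O(L/d^2)$, so it is still at least $c/d$.

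Let $r$ be the excess at this point, and let $v=ab$ be good. The outflow of $v$ is $(1+O(\eta))T$. By Lemma~\ref{lem:local}(iii), its inflow from typical vertices after Step~2 is
\[
2\sum_{y\text{ typical}}\frac{\tilde W_y(a)\tilde W_y(b)}{4\tilde T_y}=(1+O(\eta)+o(1))\,T .
\]
The poor vertices, the atypical rich vertices and Step~3 together contribute $O(L)$. So for large $n$, the vector $r$ is supported on the set $G$ of good vertices and satisfies $\|r\|_\infty\le C\eta d$. It is orthogonal to the linear functions, because the flux is still stationary.

\emph{Step 4: good vertices.} Call a square good if all its corners are good. Let $\psi\in\rr^G$ be normalized so that $\|\psi\|_1=[\psi]_G$, and extend it by zero to $V$. Then $[\psi]\ge[\psi]_G$. By $(*)$ and Lemma~\ref{lem:local}(iii), each good vertex is a corner of only $O(Ld^3)$ squares that are not good. Lemma~\ref{lem:expand} therefore gives, for large $n$,
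\[
\sum_{\tau\text{ good}}|\ip{g_\tau}\psi|\ge\big(cd^4-O(Ld^3)\big)[\psi]_G\ge\tfrac c2\,d^4\,[\psi]_G .
\]
By Lemma~\ref{lem:dual}, we have $r+\sum_{\tau\text{ good}}t_\tau g_\tau=0$ with $|t_\tau|\le C\eta d^{-3}$. Switch by $t_\tau$ in each good square. The excess becomes zero. Each entry $f_y(a,b)$ with $ab$ good changes by at most $C\eta/d$, and the other entries do not change. If $\eta$ is small, all entries remain non-negative.
\end{proof}

\subsection{The sharp threshold}\label{sec:threshold}

Below the threshold, the configuration excluded in Lemma~\ref{lem:poor} occurs, and it cannot be repaired. We return to the models without loops. An edge $ab\to a'b'$ with four distinct species is \df{trapped} if, for a suitable labelling of $a'$ and $b'$, no other edge has its source in
\[
\{ab,\ a'b',\ a'a,\ a'b,\ a'a'\}.
\]
It is \df{isolated} if no other edge has its source among the ten complexes on these four species. In the reversible model, both definitions make an exception for the reverse edge.

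\begin{lem}\label{lem:count}
Suppose $n^2d\to\infty$. If $d\le(\frac25-\eps)\log n$, then the number of trapped edges tends to infinity in probability. If $d=O(1)$, then w.h.p.\ there are at least $cn^2d$ isolated edges.
\end{lem}
\begin{proof}
Let $h=5$ in the first case and $h=10$ in the second. Let $X$ count the quadruples $(a,b,a',b')$ that give an edge of the required kind. Each does so with probability $(1+o(1))pe^{-hd}$, so $\EE X=\Theta(n^2de^{-hd})\to\infty$.

A given pair $\{ab,a'b'\}$ arises from $O(1)$ quadruples. Suppose two quadruples give different pairs, and their sets of $h$ complexes have $j$ members in common. Then both are counted with probability at most $(1+o(1))p^2e^{-(2h-j)d}$. Here $j=0$ if they share no species, $j\le1$ if they share one, and $j\le h$ always. Hence
\[
\frac{\operatorname{Var}X}{(\EE X)^2}\le o(1)+O\Big(\frac1{\EE X}+\frac{e^d}{n}+\frac{e^{hd}}{n^2}\Big)\to0 .
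\]
Chebyshev's inequality finishes the proof.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $p^*=\dfrac{4\log n}{5n^2}$, and fix $\eps>0$.
\begin{enumerate}
\item In both models, if $p\ge(1+\eps)p^*$, then w.h.p.\ the system \eqref{eq:mas} has a complex-balanced realization. Moreover, there is $\zeta>0$, depending only on $\eps$ and $\mu$, such that w.h.p.\ this holds simultaneously for all weights within $\zeta$ of $\kk$.
\item In the directed model, if $n^4p\to\infty$ and $p\le(1-\eps)p^*$, then w.h.p.\ the system has no weakly reversible realization, and hence no complex-balanced one.
\item In the reversible model, if $\mu$ has no atoms, $n^3p\to\infty$ and $p\le(1-\eps)p^*$, then w.h.p.\ the system has no complex-balanced realization.
\end{enumerate}
\end{thm}
\begin{proof}
Different ranges of $d$ may be treated separately, by passing to subsequences.

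(i) If $d\ge C_0\log N$, apply Theorem~\ref{thm:mean}. Otherwise \eqref{eq:range} holds, with a smaller $\eps$. Fix $\eta$ as in Lemma~\ref{lem:balance}. For small $\zeta$, Lemma~\ref{lem:ss} gives each of the perturbed systems a steady state whose flux is within $\eta$ of $\kk$. By Lemma~\ref{lem:balance}, this flux is equivalent to a balanced one.

(ii) By Lemma~\ref{lem:count}, w.h.p.\ there is a trapped edge $y=ab\to z=a'b'$. Suppose there is a weakly reversible realization. By Theorem~\ref{thm:CJY}, we may assume that its vertices are sources of the given graph. The net direction vector from $y$ is a positive multiple of $z-y$. Hence every target of $y$ in the realization uses only the species $a,b,a',b'$, and some target contains $a'$. But none of $a'b'$, $a'a$, $a'b$, $a'a'$ is a source. This is a contradiction.

(iii) Suppose there is a complex-balanced realization, again on the sources of the given graph. Let $x$ be any positive steady state. By Theorem~\ref{thm:HJ}, the flux $J'$ of the realization at $x$ is balanced.

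Let $y=ab\to z=a'b'$ be trapped. As in (ii), the targets of $y$ and $z$ use only the four species, and $z$ is the only available complex on them that contains $a'$. Comparing the $a'$-coordinates of the net direction vectors, we find that $J'_{yz}=\kk_{yz}x^y$, and that the total outflow of $z$ is $\kk_{zy}x^z$. Balance at $z$ gives
\begin{equation}\label{eq:trap}
\kk_{yz}x^y\le\kk_{zy}x^z .
\end{equation}

Choose $\theta>1$ such that the ratio of two independent weights exceeds $\theta$ with positive probability. By Lemma~\ref{lem:ss}, there is a constant $d_1$ such that, if $d\ge d_1$, then w.h.p.\ some steady state has $x^z/x^y<\theta$ for all $y,z\in V$. By Lemma~\ref{lem:count} and the independence of the weights, w.h.p.\ some trapped edge has $\kk_{yz}>\theta\kk_{zy}$. This contradicts \eqref{eq:trap}.

If $d<d_1$, then $nd\to\infty$ and Lemma~\ref{lem:count} give more than $n$ reversible pairs of isolated edges. Both directions of such a pair are trapped, so \eqref{eq:trap} gives
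\[
\log(\kk_{yz}/\kk_{zy})=(z-y)\cdot\log x .
\]
The vectors $z-y$ of these pairs satisfy a non-trivial linear relation, which we can choose as a function of the graph alone. The numbers $\log(\kk_{yz}/\kk_{zy})$ must then satisfy the same relation. They are independent and have no atoms, so this has probability zero.
\end{proof}

\subsection{Consequences for dynamics and for weakly reversible networks}\label{sec:cons}

\begin{cor}\label{cor:dyn}
In the setting of Theorem~\ref{thm:mean} or Theorem~\ref{thm:main}(i), w.h.p.\ the following holds for all weights within $\zeta$ of $\kk$. There is exactly one steady state $x^*\in\rr^n_>$, and $\sum_ix_i(\log x_i-\log x^*_i-1)$ is a strict Lyapunov function on $\rr^n_>$. In particular, there are no positive periodic orbits. Every positive solution converges to $x^*$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:ss}, the net direction vectors span $\rr^n$ in the original coordinates. So the realization has $S=\rr^n$. Apply Theorem~\ref{thm:HJ} and the paragraph after it.
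\end{proof}

The next statement says that, for random networks, the hypothesis of deficiency zero can be dropped and weak reversibility alone suffices. We count the empty network as complex-balanced.

\begin{cor}\label{cor:wr}
In the directed model, for every sequence $p=p(n)$,
\[
\PP(\text{the network is weakly reversible and has no complex-balanced realization})\to0 .
\]
If $(1+\eps)p^*\le p\le(5-\eps)p^*$, then w.h.p.\ the network is not weakly reversible, but its system has a complex-balanced realization.
\end{cor}
\begin{proof}
If $Nd=O(1)$, then w.h.p.\ no two edges share a vertex, so only the empty network is weakly reversible.

Suppose $Nd\to\infty$ and $p\le(5-\eps)p^*$. Then both $Ne^{-d}$ and $Nde^{-d}$ tend to infinity. W.h.p.\ there are at least $Ne^{-d}/2$ vertices that are not sources, and at least $Nd/2$ edges. Given the out-degrees, the probability that every edge ends at a source is then at most $\exp(-Nde^{-d}/4)\to0$. So w.h.p.\ the network is not weakly reversible.

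Both claims now follow from Theorem~\ref{thm:main}(i), after passing to subsequences.
\end{proof}

\begin{cor}
Fix $q\ge2$. For the complete graph on $V$, and for all but a fraction $o(1)$ of the directed graphs on $V$, the disguised toric locus fills a fraction $1-o(1)$ of the simplex of rate constants $\{\kk>0:\sum\kk_{yz}=1\}$.
\end{cor}
\begin{proof}
Independent exponential weights, divided by their sum, are uniform on the simplex. Scaling all weights does not affect the existence of a complex-balanced realization. Apply Theorem~\ref{thm:mean} to these weights with $p=1$ and with $p=\frac12$. In the second case, use Markov's inequality over the choice of graph.
\end{proof}

By contrast, the rate constants for which a strongly connected graph on $V$ is itself complex-balanced form a set of codimension $N-1-n$~\cite{CDSS}.

\begin{rmk}
These results concern typical rate constants. They are compatible with the prevalence, in a related random model, of networks that are multistationary for \emph{some} rate constants~\cite{JKNS}. Parts (ii) and (iii) of Theorem~\ref{thm:main} rule out realizations, and do not assert instability. We do not know whether typical systems in that range are globally stable, and we have not determined the sharp constant for $q\ge3$.
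\end{rmk}

\end{document}
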